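\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\BR}{\mathbb R}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}\newcommand{\CJ}{\mathcal J}
\newcommand{\Cc}{\mathcal C_c^\infty}
\newcommand{\mst}{\mathscr T}\newcommand{\msp}{\mathscr P}
\newcommand{\rs}{\mathrm{rs}}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bs}{\backslash}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\Tr}{Tr}

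\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A local trace formula for $p$-adic infinitesimal symmetric spaces: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove noninvariant and invariant local trace formulae on the tangent space of an arbitrary $p$-adic symmetric space. We determine exactly when the integrals in the formulae of Waldspurger and Li converge absolutely, and show that these formulae then hold unchanged. This covers all forms of Sekiguchi's nice pairs, and the nice pairs are the only ones for which convergence survives all finite extensions of the base field. For the other pairs, the noninvariant formula involves Euler--Poincar\'e measures and a singular term, which cannot be omitted in general, and the invariant formula holds with a complex parameter.
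\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

Waldspurger's local trace formula \cite{Wal}, the Lie algebra version of Arthur's \cite{Ar91}, says that a certain integral of weighted orbital integrals is symmetric under the Fourier transform. With the comparison of Guo--Jacquet trace formulae in view (see \cite{Li2,CL}), Li \cite{Li} proved its noninvariant and invariant analogues on the tangent spaces of two families of forms of $GL_{2n}/GL_n\times GL_n$. He suggested that some of his results should extend to other symmetric pairs. His proofs use that the regular centralisers are tori and that normalised orbital integrals are bounded, a theorem due to Zhang \cite{Zh} for the first family. Both properties fail in general. In this paper we treat all symmetric pairs.

Local relative trace formulae have been studied on groups by Delorme--Harinck--Souaifi \cite{DHS} and Beuzart-Plessis--Wan \cite{BW}, among others. Sparling \cite{Sp1,Sp2} studies, for split pairs, a different infinitesimal identity, obtained by integrating over $H\bs G$ the Fourier transform on $\fg$. To our knowledge, the identities below were known only in the cases of \cite{Wal} and \cite{Li}.

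Let $F$ be a finite extension of $\mathbb Q_p$, $G$ a connected reductive group over $F$ with an involution $\theta$, and $H$ the identity component of $G^\theta$. Write $\fg=\fh\oplus\fs$ for the eigenspace decomposition. We use the same letter for a variety and its $F$-points, and write $xX$ for $\Ad(x)X$. Let $\eta$ be a smooth unitary character of $H$. For a Cartan subspace $\fc\subseteq\fs$, let $T_\fc$ be its centraliser in $H$, let $A_\fc$ be the split centre of $T_\fc^0$, and put $\varepsilon_\fc:=(-1)^{\rank_FT_\fc}$. Let $\mst$ represent the $H$-conjugacy classes of Cartan subspaces, and let $\mst_\eta$ consist of those $\fc\in\mst$ with $\eta|_{T_\fc}=1$. With $|D(X)|$ the Weyl discriminant, the normalised orbital integral at $X\in\fc_\reg$ is
$$I(\eta,X,f):=|D(X)|^{1/2}\int_{T_\fc\bs H}f(x^{-1}X)\eta(x)\,dx,\qquad f\in\Cc(\fs),\ \fc\in\mst_\eta .$$
We omit $\eta$ when it is trivial. Notation is fixed in Section \ref{s2}, and the paper then proceeds as follows.

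In Section \ref{s3} we settle the question of convergence. The formulae of \cite{Wal,Li} involve double integrals over $A_\fc\bs H$, so we call the pair \emph{convergent} if
$$\int_\fc|D(X)|\Big(\int_{A_\fc\bs H}|f(x^{-1}X)|\,dx\Big)^2dX<\infty\qquad\text{for all }\fc\in\mst,\ f\in\Cc(\fs).$$
Let $X=S+e$ be the Jordan decomposition of an element of $\fs$, and put $\fs':=\fs\cap[\fg_S,\fg_S]$. Embed $e$ in an $\mathfrak{sl}_2$-triple $(e,e_0,e_-)$ of $\fg_S$ with $e_0\in\fh$ and $e_-\in\fs'$, and let $n_1,n_2,\dots$ be the eigenvalues of $\ad e_0$ on the centraliser $\fs'_e$. Set
$$\delta(X):=\sum_i(n_i+2)-\dim\fs',\qquad n(X):=\dim\fs'-\rank\fs',\qquad \tau_0:=\max_{X\in\fs\smallsetminus\fs_\rs}\Big(-\frac{\delta(X)}{n(X)}\Big).$$
Here $\rank\fs'$ is the dimension of a Cartan subspace, and $n(X)>0$ exactly when $X\notin\fs_\rs$. The maximum is over finitely many values, and $\tau_0:=-\infty$ if $\fs=\fs_\rs$. The integer $\delta$ is Sekiguchi's \cite{Sek}. Following \cite{Sek,LS}, we call the pair \emph{nice} if over $\overline F$ its restricted roots satisfy $\dim\fg^\alpha+\dim\fg^{2\alpha}\leq2$; we also require that $\fh$ contain no simple ideal of $\fg$. The irreducible nice pairs are the group case, all pairs of maximal rank, such as $(\mathfrak{sl}_n,\mathfrak{so}_n)$, $(\mathfrak{sp}_{2n},\mathfrak{gl}_n)$ and $(\mathfrak e_8,\mathfrak{so}_{16})$, and
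$$(\mathfrak{sl}_{2n},\mathfrak s(\mathfrak{gl}_n\oplus\mathfrak{gl}_n)),\qquad(\mathfrak{so}_{2n+2},\mathfrak{so}_n\oplus\mathfrak{so}_{n+2}),\qquad(\mathfrak e_6,\mathfrak{sl}_6\oplus\mathfrak{sl}_2).$$

\begin{thm}[see Theorem \ref{L2} and Corollary \ref{nice}]
Let $\tau\in\BR$. We have $I(\cdot,f)\in L^2(\fc,|D|^\tau dX)$ for all $\fc$ and $f$ if and only if $\tau>\tau_0$. The pair is convergent if and only if $\tau_0<0$ and every $T_\fc/A_\fc$ is compact. It is convergent over every finite extension of $F$ if and only if it is nice.
\end{thm}

In Section \ref{s4} we attach to $\fc$ a weight $v_\fc(x,y)$ of Arthur's type, weighted orbital integrals $J(\eta,X,f)$, and the expression
\begin{equation}\label{defJ}
J(\eta,f,f'):=\sum_{\fc\in\mst_\eta}\frac{\varepsilon_\fc}{|W(H,\fc)|}\int_\fc|D(X)|\int_{(T_\fc\bs H)^2}f(x^{-1}X)f'(y^{-1}X)\eta(x^{-1}y)v_\fc(x,y)\,dx\,dy\,dX .
\end{equation}
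Here $T_\fc/A_\fc$ carries the absolute value of its Euler--Poincar\'e measure. In Section \ref{s5} we prove the noninvariant formula.

\begin{thm}[see Theorem \ref{noninv}]
For every pair there is a bilinear form $\CJ(\eta,\cdot,\cdot)$ on $\Cc(\fs)$ which equals \eqref{defJ} when $f$ or $f'$ is supported in $\fs_\rs$, and which satisfies $\CJ(\eta,f,\hat{f'})=\CJ(\eta,\hat f,f')$. If the pair is convergent, in particular if it is nice, then
$$J(\eta,f,\hat{f'})=J(\eta,\hat f,f')\qquad\text{for all }f,f'\in\Cc(\fs).$$
\end{thm}

Section \ref{s6} extends Howe's finiteness for weighted orbital integrals to all pairs. Section \ref{s7} represents their Fourier transforms on $\fs_\rs$ by kernels satisfying a reciprocity law. For convergent pairs, the Fourier transforms of ordinary and weighted regular semi-simple orbital integrals are shown to be locally integrable functions on all of $\fs$.

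In Section \ref{s8} we make these kernels invariant. This gives distributions $\hat I_z(\eta,X,\cdot)$ depending on a complex number $z$, and we put
\begin{equation}\label{defI}
I_z(\eta,f,f'):=\sum_{\fc\in\mst_\eta}\frac{\varepsilon_\fc}{|W(H,\fc)|}\int_\fc\hat I_z(\eta,X,f)\,I(\eta^{-1},X,f')\,|D(X)|^z\,dX .
\end{equation}

\begin{thm}[see Theorem \ref{inv}]
For every pair, all $f,f'\in\Cc(\fs)$ and $\operatorname{Re}z>\tau_0$, the expression \eqref{defI} converges absolutely and
$$I_z(\eta,f,f')=I_z(\eta^{-1},f',f).$$
For a convergent pair one may take $z=0$.
\end{thm}

For the Guo--Jacquet pairs, the last two theorems with $z=0$ are those of \cite{Li}, up to the normalisation of measures and the grouping of Cartan subspaces by Levi subgroups.

One might hope that $J(\eta,f,\hat{f'})=J(\eta,\hat f,f')$ holds for every pair as soon as both sides make sense. Section \ref{s9} disproves this.

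\begin{prop}[see Proposition \ref{counter}]
For $(U(2,1),U(1,1)\times U(1))$ and $\eta=1$, there are $f,f'$ for which the integrals over $\fc$ in $J(f,\hat{f'})$ and $J(\hat f,f')$ converge absolutely and $J(\hat f,f')<0<J(f,\hat{f'})$.
\end{prop}

Thus $\CJ$ really has a singular part in general. For pairs that are not convergent we construct it as a constant term, but we do not expand it into nilpotent orbital integrals.

The overall plan is that of \cite{Ar91,Wal,Li}. Lemma \ref{key} adapts Arthur's geometric lemma (see also \cite{Kot}), Section \ref{s6} adapts arguments of Howe \cite{Howe} and Waldspurger, and the use of homogeneity on transverse slices goes back to Harish-Chandra \cite{HC}. The main new points are the $L^2$ criterion, which replaces pointwise bounds, and the computation of the truncated volume of a non-abelian centraliser.

\section{\textbf{Notation and preliminaries}}\label{s2}

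\subsection{Fields and groups}
Let $\CO$ be the ring of integers of $F$, $\varpi$ a uniformiser and $q$ the order of the residue field. Fix a faithful representation $\rho$ of $G$, a non-degenerate symmetric form $\la\cdot,\cdot\ra$ on $\fg$ invariant under $G$ and $\theta$ \cite[Lemma 7.1.9]{AG}, and a nontrivial character $\Psi$ of $F$. Put $\hat f(X):=\int_\fs f(Y)\Psi(\la X,Y\ra)dY$, with the self-dual measure.

The largest split torus in $H$ that is central in $G$ acts trivially on $\fs$, and $\mst_\eta$ is empty unless $\eta$ is trivial on it. Dividing by this torus, we assume that it is trivial, except in Sections \ref{sL2} and \ref{snice}, where this is irrelevant. Every smooth character of $H$ is trivial on unipotent elements, since their conjugates approach $1$.

\subsection{A root system}
Let $A_0$ be a maximal split torus of $H$, $\fa_0:=X_*(A_0)\otimes\BR$ and $r:=\dim\fa_0$. The trace form of $\rho$ gives a rational scalar product on $\fa_0$, invariant under the normaliser of $A_0$ in $G$. We use it to identify $\fa_0$ with its dual and to put measures on its subspaces.

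\begin{lem}
The nonzero weights of $A_0$ in $\fg$ form a root system $\Sigma$ in $\fa_0$. Its Weyl group $W$ contains the Weyl group $W_H$ of $H$.
\end{lem}
\begin{proof}
The weights span, because no nontrivial subtorus of $A_0$ is central in $G$. Let $e\neq0$ be a $\theta$-eigenvector of weight $\alpha\in\Sigma$. The graded Jacobson--Morozov theorem gives a triple $(e,e_0,e_-)$ with $e_-$ of weight $-\alpha$ and $e_0\in\fh$ of weight $0$. The corresponding cocharacter $\alpha^\vee$ lies in $H$ and commutes with $A_0$, so it lies in $A_0$. The element $\exp(e)\exp(-e_-)\exp(e)$ normalises $A_0$ and acts as the reflection attached to $(\alpha,\alpha^\vee)$. This proves the first assertion. The second follows because the roots of $H$ belong to $\Sigma$.
\end{proof}

Fix simple roots $\alpha_i$ and fundamental weights $\omega_i$ of $\Sigma$, and let $\Xi:=\bigcup_iW\omega_i$. We say that $w\omega_i$ has type $i$. Each face of the arrangement of root hyperplanes defines a $\theta$-stable parabolic subgroup $Q=M_QU_Q$ of $G$, which we identify with the face. Let $\fa_Q$ be the span of the face and $\overline Q$ the opposite face. A face is a simplicial cone generated by elements of $\Xi$ of distinct types. We write $Q_\omega$ for the ray through $\omega\in\Xi$. The spaces $\fa_Q$ are called flats, and $\msp(\fa)$ is the set of faces open in a flat $\fa$.

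\subsection{The maps $\mu$ and $H_Q$}
Let $K$ be a special maximal compact subgroup of $H$ in good position relative to $A_0$, and put $K_0:=K\cap\ker\eta$. For a Levi subgroup $M\supseteq A_0$ of $H$, define $H_M:M\to\fa_0$ as usual by $\chi(H_M(m))=\log_q|\chi(m)|$. Write $H_0$ for this map when $M$ is the centraliser $M_0$ of $A_0$ in $H$. If $x=muk$ with $m\in M_Q\cap H$, $u\in U_Q\cap H$ and $k\in K$, let $H_Q(x)$ be the orthogonal projection of $H_{M_Q\cap H}(m)$ to $\fa_Q$.

If $x\in KmK$ with $m\in M_0$, put $\mu(x):=H_0(m)\in\fa_0/W_H$ and $\sigma(x):=1+|\mu(x)|$. The function $\sigma$ is comparable to $1$ plus the logarithm of a height, and the Iwasawa components of $x$ have $\sigma=O(\sigma(x))$ \cite[\S4]{Ar91}. With representatives taken in one closed chamber of $H$, the triangle inequality in the building gives
\begin{equation}\label{lip}
|\mu(x^{-1}ty)-\mu(t)|\leq|\mu(x)|+|\mu(y)| .
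\end{equation}

\subsection{Orthogonal sets}
We use the formalism of \cite[\S6]{Ar81}, which depends only on a root system. Let $\fa$ be a flat. For $P\in\msp(\fa)$, let $(\beta_\omega)$ be the basis of $\fa$ dual to the generators $\omega\in\Xi$ of $P$, and put $\theta_P(\lambda):=\vol(\fa/\sum\BZ\beta_\omega)^{-1}\prod_\omega\lambda(\beta_\omega)$. A family $(Y_P)_{P\in\msp(\fa)}$ in $\fa$ is orthogonal if, for $\omega$ a generator of $P$, the number $y_\omega:=\la\omega,Y_P\ra$ does not depend on $P$. An example is $(H_P(x))_P$. The limit
$$v\big((Y_P)_P\big):=\lim_{\lambda\to0}\sum_Pe^{\lambda(Y_P)}\theta_P(\lambda)^{-1}$$
exists. It is a homogeneous polynomial of degree $\dim\fa$ in the family, invariant under a common translation. If the family is positive, its convex hull is $\Pi=\{Y\in\fa:\la\omega,Y\ra\leq y_\omega\ \forall\omega\in\Xi\cap\fa\}$, and
\begin{equation}\label{brion}
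\int_\Pi e^{\lambda(Y)}dY=\sum_Pe^{\lambda(Y_P)}\theta_P(\lambda)^{-1}.
\end{equation}

\subsection{Exponential polynomials}\label{sexp}
A sequence $a(N)$ is an exponential polynomial if $a(N)=\sum_zz^Np_z(N)$ for large $N$, with finitely many $z\in\mathbb C^\times$ and polynomials $p_z$. Equivalently, $\sum a(N)\mathsf x^N$ is rational. Its constant term is
$$\CT a:=p_1(0)=-\operatorname{Res}_{\mathsf x=1}\Big(\sum_Na(N)\mathsf x^{N-1}\Big).$$
If $a(N)$ is an exponential polynomial, $p$ is a polynomial and $a(N)-p(N)\to0$, then $p=p_1$.

We use the following standard fact \cite{Bar}. Let $R\subseteq\BR^k\times\BR_{\geq0}$ be defined by finitely many linear inequalities with rational linear parts, and suppose its horizontal slices are bounded. Then $\sum_{(\lambda,N)\in R\cap\BZ^{k+1}}\chi(\lambda)\mathsf x^N$ is a rational function of $\mathsf x$ and of the character $\chi$ of $\BZ^k$. Its denominator is a product of factors $1-\chi(\lambda_j)\mathsf x^{N_j}$, where $(\lambda_j,N_j)$ lies in the recession cone of $R$ and $N_j\geq1$.

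\section{\textbf{Symmetric pairs}}\label{s3}

\subsection{Cartan subspaces and Haar measures}\label{scartan}
We refer to \cite{KR,RR} and \cite[\S3.1]{Li} for the following facts. The set $\mst$ is finite. For $X\in\fc_\reg:=\fc\cap\fs_\rs$ we have $H_X=T_\fc$ and $\fs_X=\fc$. The function $|D(X)|:=|\det(\ad X|_{\fg/\fg_X})|^{1/2}$ is homogeneous of degree $\dim\fs-\dim\fc$. Put $W(H,\fc):=\mathrm{Norm}_H(\fc)/T_\fc$ and $\ell(X):=\log(2+|D(X)|^{-1})$. Given measures on $H$ and $T_\fc$, we normalise the measure on $\fc$ by the Weyl integration formula
$$\int_\fs f(X)\,dX=\sum_{\fc\in\mst}|W(H,\fc)|^{-1}\int_\fc|D(X)|\int_{T_\fc\bs H}f(x^{-1}X)\,dx\,dX .$$
For a compact set $\Omega\subseteq\fs$ we have:
\begin{enumerate}
\item[(a)] $\fc\cap H\Omega$ is bounded;
\item[(b)] the map $(T_\fc\bs H)\times\fc_\reg\to\fs_\rs$ is a proper local isomorphism;
\item[(c)] $\inf_{t\in T_\fc}\sigma(tx)=O(\ell(X))$ for $X\in\fc_\reg$ and $x^{-1}X\in\Omega$.
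\end{enumerate}

The centraliser of $\fc$ in $G$ is connected with Lie algebra $\ft_\fc\oplus\fc$. Hence $A_\fc$ is central in it, and in $T_\fc$. Call $\fc$ \emph{standard} if $A_0$ contains a maximal split torus $A_1$ of $T_\fc$. We take the elements of $\mst$ standard. Then $\fa_\fc:=X_*(A_\fc)\otimes\BR$ is a flat. Indeed, the subtorus of $A_0$ cut out by the roots vanishing on $\fa_\fc$ is central in the centraliser of $A_\fc$, so it centralises $\fc$ and $T_\fc$, and equals $A_\fc$. For $P\in\msp(\fa_\fc)$, the restriction of $H_P$ to $T_\fc$ is a homomorphism $H_\fc$ independent of $P$. We give the maximal compact subgroup of $A_\fc$ the volume $\vol(\fa_\fc/H_\fc(A_\fc))$.

The group $T_\fc$ acts on the reduced building of $T_\fc^0$. Fix a chamber $C_0$ in the apartment of $A_1$. Let $B_\fc$ be its stabiliser in $T_\fc$, which is compact modulo $A_\fc$, and let $d(t)$ be the gallery distance from $C_0$ to $tC_0$. By Serre \cite[\S\S3.3--3.4]{Ser}, the sum over all chambers
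$$P_\fc(\zeta):=\sum_C\zeta^{\mathrm{dist}(C_0,C)}$$
is a rational function, and $P_\fc(1)$ is finite and nonzero, of sign $(-1)^{\dim A_1/A_\fc}$. We require $\vol(B_\fc/A_\fc)=|P_\fc(1)|^{-1}$. This is the absolute value of the Euler--Poincar\'e measure of $T_\fc/A_\fc$. If that group is compact, then $d=0$ and it has volume $1$.

\subsection{Square-integrability of orbital integrals}\label{sL2}
For $\tau\in\BR$ and $0\leq f\in\Cc(\fs)$, put
$$\|f\|^2:=\sum_{\fc\in\mst}|W(H,\fc)|^{-1}\int_\fc I(X,f)^2|D(X)|^\tau dX=\int_\fs f(X)I(X,f)|D(X)|^{\tau-1/2}dX\in[0,\infty].$$

\begin{thm}\label{L2}
We have $\|f\|<\infty$ for all $f$ if and only if $\tau>\tau_0$.
\end{thm}
\begin{proof}
In this proof $H$ may be any open algebraic subgroup of $G^\theta$. The choice of Haar measures on the $T_\fc$ does not matter. The functional $\|\cdot\|$ is monotone, $H$-invariant and subadditive, and $\|f+f'\|^2\geq\|f\|^2+\|f'\|^2$. Call a point \emph{tame} if $\|1_U\|<\infty$ for some compact open neighbourhood $U$ of it. We must decide when all points are tame. The part of $\fs$ central in $\fg$ splits off as a factor on which $H$ acts trivially, so we may always discard it.

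\emph{Step 1: $X=S+e$ is tame if and only if $e$ is tame for the action of $H_S$ on $\fs'$.} Let $U$ be the set of $S+Y$, $Y\in\fs_S$, such that every eigenvalue of $\rho(Y)$ is smaller in absolute value than every nonzero difference of eigenvalues of $\rho(S)$. It is open in $\fs_S$, stable under $H_S$, and contains $X$. The element $S$ is recovered from any $X'\in U$ by functional calculus, so $hU\cap U\neq\emptyset$ implies $h\in H_S$. Also $|\det(\ad X'|_{\fg/\fg_S})|$ is a nonzero constant on $U$. Hence $H\times^{H_S}U\to\fs$ is an open embedding with constant Jacobian.

Let $K'\subseteq H$ be a compact open subgroup, and let $B\subseteq U$ be compact, open and stable under $K'\cap H_S$. At regular semi-simple points of $U$, the orbital integral of $1_{K'B}$ under $H$ is a constant multiple of that of $1_B$ under $H_S$. Thus $\|1_{K'B}\|$ is finite if and only if the norm of $1_B$ for $(H_S,\fs_S)$ is finite. This proves Step 1.

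\emph{Step 2: scaling on a slice.} Suppose that $0\neq\fs\subseteq[\fg,\fg]$ and that $e\in\fs$ is nilpotent. Let $a$ be the cocharacter of $H$ attached to its triple, and put $V:=\fs_{e_-}$, so that $\fs=[\fh,e]\oplus V$. The maps $\gamma_t:=t^2a(t)^{-1}$ act on $V$ with weights $n_i+2$, and $e+\gamma_tY=t^2a(t)^{-1}(e+Y)$. Hence the map $H\times V\to\fs$, $(h,Y)\mapsto h(e+Y)$, is everywhere submersive.

For measurable $B\subseteq V$ put $\nu(B):=\sup_\varphi\int_B\varphi(e+Y)dY$, where $\varphi$ runs over the measurable $H$-invariant functions $\varphi\geq0$ on $\fs$ with
$$\sum_\fc|W(H,\fc)|^{-1}\int_\fc\varphi(X)^2|D(X)|^{1-\tau}dX\leq1 .$$
Clearly $\nu$ is monotone and countably subadditive. Fix $0\leq\alpha\in\Cc(H)$ of integral $1$. For $B$ compact and open, let $f_B\in\Cc(\fs)$ be the density of the push-forward of $\alpha(h)1_B(Y)\,dh\,dY$. Its support is $\mathrm{Supp}(\alpha)(e+B)$, and $\int f_B\varphi=\int_B\varphi(e+Y)dY$ for invariant $\varphi$. The Weyl integration formula and $L^2$-duality give $\nu(B)=\|f_B\|$.

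Replacing $\varphi(X)$ by $\varphi(t^2X)$ multiplies the sum above by $|t|^{-2(\dim\fs-\tau n(e))}$. The Jacobian of $\gamma_t$ is $|t|^{\sum(n_i+2)}$. Therefore
\begin{equation}\label{scale}
\nu(\gamma_tB)=|t|^{\delta(e)+\tau n(e)}\nu(B).
\end{equation}
Take for $B$ a lattice spanned by weight vectors, and put $A:=B\smallsetminus\gamma_\varpi B$. Then $B\smallsetminus\{0\}$ is the disjoint union of the sets $\gamma_\varpi^kA$ for $k\geq0$, and $\nu(A)>0$.

If $\delta(e)+\tau n(e)\leq0$, then $\nu(\gamma_\varpi^jB)^2\geq\sum_{k\geq j}\nu(\gamma_\varpi^kA)^2=\infty$ for every $j$. Taking $j$ large and $\alpha$ concentrated near $1$, we see that $e$ is not tame. Together with Step 1, this proves that $\tau>\tau_0$ is necessary.

If $\delta(e)+\tau n(e)>0$ and all points of $e+A$ are tame, then $\nu(A)<\infty$. By \eqref{scale}, $\nu(B)\leq\sum_k\nu(\gamma_\varpi^kA)<\infty$, so $e$ is tame.

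\emph{Step 3: induction.} Let $\tau>\tau_0$. We argue by induction on $\dim\fs$, the case $\fs=0$ being trivial. The invariants $\delta$ and $n$ of an element $S'+e'$ of a descendant $\fs'$ at $S$ are those of $S+tS'+e'\in\fs$ for generic $t$. So $\tau_0$ does not increase under descent, and non-nilpotent points are tame by Step 1.

For nilpotent $e$ we use descending induction on $\dim[\fh,e]$. Suppose that $Y\in A$ and $e+Y$ is nilpotent. Nilpotent orbits over $\overline F$ are conical, so the curve $e+\gamma_tY$ lies in one of them, and $[\fh,e+Y]\cap V\neq0$. Since $[\fh,e+Y]+V=\fs$, we get $\dim[\fh,e+Y]>\dim[\fh,e]$. Thus all points of $e+A$ are tame, and so is $e$.
\end{proof}

\subsection{Nice pairs}\label{snice}
We quote Sekiguchi's inequality (\cite[Theorem 6.3]{Sek}; see also \cite{LS} and \cite[\S5.2]{Aiz}). For a semi-simple nice pair with $\fs\neq0$, one has $\delta(e)>0$ for every nilpotent $e\in\fs$ that is distinguished over $\overline F$, that is, commutes with no nonzero semi-simple element of $\fs$.

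\begin{coro}\label{nice}
The pair is convergent if and only if $\tau_0<0$ and all $T_\fc/A_\fc$ are compact. It is convergent over every finite extension of $F$ if and only if it is nice.
\end{coro}
\begin{proof}
The first assertion is Theorem \ref{L2} with $\tau=0$, since a noncompact $T_\fc/A_\fc$ has infinite volume. For the second we work over $\overline F$.

Suppose the pair is nice. The algebra $\ft_\fc$ preserves the non-degenerate symmetric form $\la X,\theta Y\ra$ on each $\fg^\alpha$, which has dimension at most $2$. So $[\ft_\fc,\ft_\fc]$ kills every $\fg^\alpha$. It is then an ideal of $\fg$ inside $\fh$, hence zero, and $T_\fc^0$ is a torus.

The bound on multiplicities passes to descendants. It therefore suffices to show $\delta(e)>0$ when $\fg$ is semi-simple, $\fs\neq0$ and $e$ is nilpotent. If $e$ is not distinguished, some semi-simple $0\neq S\in\fs$ commutes with its whole triple. Write $\fg=[\fg_S,\fg_S]\oplus\mathfrak z\oplus\fr$, with $\mathfrak z$ the centre of $\fg_S$ and $\fr=[S,\fg]$. The quantity $\delta(e)=\Tr(\ad e_0|_{\fs_e})+2\dim\fs_e-\dim\fs$ is additive in this decomposition. The first summand contributes at least $0$ by induction, and the second contributes $\dim(\mathfrak z\cap\fs)>0$. As $\ad S$ exchanges $\fr\cap\fh$ and $\fr\cap\fs$ and commutes with the triple, the third contributes
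$$\tfrac12\big(\Tr(\ad e_0|_{\fr_e})+2\dim\fr_e-\dim\fr\big)=\tfrac12\dim\fr_e\geq0 .$$
Hence $\tau_0<0$ over every finite extension.

Suppose the pair is not nice. If $\fh$ contains a simple ideal of $\fg$, then $T_\fc/A_\fc$ is noncompact over a splitting field. Otherwise $m:=\dim\fg^\alpha+\dim\fg^{2\alpha}\geq3$ for some indivisible root $\alpha$. For generic $S\in\ker\alpha$, the space $\fs'$ has rank $1$ and dimension $m+1$. By \cite{KR} it contains a regular nilpotent $e$, and $\fs'_e$ is the line through $e$. Thus $\delta(S+e)=4-(m+1)\leq0$, and $S+e$ is defined over a finite extension of $F$.
\end{proof}

\section{\textbf{Weighted orbital integrals}}\label{s4}

For standard $\fc$ and $x,y\in H$, define
$$v_\fc(x,y):=v\big((H_{\overline P}(x)-H_P(y))_{P\in\msp(\fa_\fc)}\big),\qquad v_\fc(y):=v_\fc(1,y).$$
This function is $O((\sigma(x)+\sigma(y))^r)$. In each variable it is right invariant under $K$ and left invariant under the centraliser $M$ of $A_\fc$ in $H$, which contains $T_\fc$. From $\theta_{\overline P}(\lambda)=\theta_P(-\lambda)=(-1)^{\dim A_\fc}\theta_P(\lambda)$ we get
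\begin{equation}\label{sign}
v_\fc(x,y)=v_\fc(y,x)=(-1)^{\dim A_\fc}\,v\big((H_P(x)-H_{\overline P}(y))_P\big).
\end{equation}
If $\fc$ and $h\fc$ are both standard, then $A_0$ and $h^{-1}A_0h$ are maximal split tori of $M$, so $h\in\mathrm{Norm}_K(A_0)M$. Consequently
\begin{equation}\label{cov}
v_{h\fc}(hx,hy)=v_\fc(x,y),\qquad v_{h\fc}(hy)=v_\fc(y).
\end{equation}

For $\fc\in\mst_\eta$ and $X\in\fc_\reg$, the weighted orbital integral is
$$J(\eta,X,f):=|D(X)|^{1/2}\int_{T_\fc\bs H}f(x^{-1}X)\eta(x)v_\fc(x)\,dx .$$
By (a)--(c) of Section \ref{scartan}, it is locally constant in $X$, has bounded support, and is $O(\ell(X)^rI(X,|f|))$. Since $\ell(X)^r=O(|D(X)|^{-\epsilon})$ on bounded sets for every $\epsilon>0$, Theorem \ref{L2} gives
\begin{equation}\label{JL2}
J(\eta,\cdot,f)\in L^2(\fc,|D|^\tau dX)\qquad(\tau>\tau_0).
\end{equation}
For the same reason \eqref{defJ} converges absolutely if $\tau_0<0$. By (b) it also does so if $f$ or $f'$ is supported in $\fs_\rs$.

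Define a function $\Theta(\eta,\cdot,f)$ on $\fs_\rs$ as follows. For $\fc\in\mst_\eta$, $X\in\fc_\reg$ and $x\in H$, put
$$\Theta(\eta,x^{-1}X,f):=\varepsilon_\fc\int_{T_\fc\bs H}f(y^{-1}X)\eta(x^{-1}y)v_\fc(x,y)\,dy,$$
and put $\Theta:=0$ on the remaining orbits. It is well defined by \eqref{cov}, locally constant and $K_0$-invariant. We have $\Theta(\eta,X,f)=\varepsilon_\fc|D(X)|^{-1/2}J(\eta,X,f)$. When \eqref{defJ} converges absolutely, \eqref{sign} gives
\begin{equation}\label{theta}
J(\eta,f,f')=\int_\fs f(Y)\Theta(\eta,Y,f')\,dY=\int_\fs f'(Y)\Theta(\eta^{-1},Y,f)\,dY .
\end{equation}

\section{\textbf{The noninvariant trace formula}}\label{s5}

\begin{thm}[Noninvariant trace formula]\label{noninv}
There is a bilinear form $\CJ(\eta,\cdot,\cdot)$ on $\Cc(\fs)$ with the following properties.
\begin{enumerate}
\item $\CJ(\eta,f,\hat{f'})=\CJ(\eta,\hat f,f')$ for all $f,f'$.
\item $\CJ(\eta,f,f')=0$ if no $H$-orbit meets both supports.
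\item $\CJ(\eta,f,f')=J(\eta,f,f')$ if $f$ or $f'$ is supported in $\fs_\rs$.
\item $\CJ=J$ if the pair is convergent.
\end{enumerate}
\end{thm}

The form $\CJ$ will be the constant term of a truncated integral. We smooth the truncation so that counting lattice points gives volumes exactly. This avoids the induction on Levi subgroups used in \cite{Ar91,Li}.

\subsection{Truncation}
For dominant $T\in\fa_0$, write $T_\omega:=\la\omega_i,T\ra$ if $\omega\in\Xi$ has type $i$. Let $u(\cdot,T)$ be the characteristic function of the compact set
$$\{x\in H:\la\omega,\mu(x)\ra\leq T_\omega\ \ \forall\omega\in\Xi\}.$$

Let $E\subseteq i\BR$ be the set of numbers $\xi(\beta_\omega)$, where $\fc\in\mst$, $\beta_\omega$ is attached to some $P\in\msp(\fa_\fc)$, and $\xi\in i\fa_\fc^*$ satisfies $e^{\xi\circ H_\fc}=\eta$ on $A_\fc$. The $\beta_\omega$ are rational, so $E$ lies in finitely many distinct cosets $ib\BZ,\ e_1+ib\BZ,\dots,e_k+ib\BZ$ for some $b>0$. Choose a bounded compactly supported function $\kappa$ on $\BR$ whose transform $\hat\kappa(s):=\int\kappa(t)e^{st}dt$ satisfies
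\begin{equation}\label{kappa}
\hat\kappa(s)=1+O(s^{r+1})\text{ at }0,\qquad\hat\kappa\text{ vanishes to order }>r\text{ at each point of }E\smallsetminus\{0\}.
\end{equation}
One may take for $\hat\kappa$ the product of $\big(s^{-1}(e^{2\pi s/b}-1)\prod_j(e^{2\pi(s-e_j)/b}-1)\big)^{r+1}$ with a suitable polynomial in $e^s$.

Fix a regular dominant $T^0$ with all $T^0_\omega\in\BZ$. For $S\in\fa_0$ with coordinates $S_i=\la\omega_i,S\ra$, write $d\kappa(S):=\prod_i\kappa(S_i)dS_i$. For large integers $N$, put
$$u_N(x):=\int u(x,NT^0+S)\,d\kappa(S).$$
The numbers $\la\omega,\mu(x)\ra-NT^0_\omega$ lie in a discrete subgroup of $\BR$. So $u_N$ is a finite linear combination of functions $u(\cdot,NT^0+S)$, with shifts $S$ and coefficients independent of $N$. Define
$$k(h,f,f'):=\int_\fs f(X)f'(h^{-1}X)\,dX,\qquad K^N(f,f'):=\int_Hk(h,f,f')\eta(h)u_N(h)\,dh .$$

\begin{lem}\label{exp}
The sequence $K^N(f,f')$ is an exponential polynomial.
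\end{lem}
\begin{proof}
After averaging $f$ and $f'$ over $K$ against $\eta^{\pm1}$, the integral becomes a sum over the double cosets $KmK$ with $m\in M_0$ dominant. We may take $m=m_j\lambda(\varpi)$, with $\lambda\in X_*(A_0)$ and $m_j$ in a finite set. By Macdonald's formula \cite{Mac}, $\vol(KmK)$ is the modulus character at $m$ times a constant depending only on the walls that contain $H_0(m)$.

Choose a basis of $\fs$ consisting of weight vectors for $A_0$. Then $k(m_j\lambda(\varpi),f,f')$ is a finite sum of products of functions $n\mapsto\int_F\phi(t)\phi'(\varpi^{-n}t)dt$, with $\phi,\phi'\in\Cc(F)$, evaluated at integral linear forms in $\lambda$. Each such function is constant for $n\ll0$ and proportional to $q^{-n}$ for $n\gg0$. So $K^N$ is a finite combination of sums of the kind described in Section \ref{sexp}.
\end{proof}

We define $\CJ(\eta,f,f'):=\CT K^N(f,f')$. The Plancherel formula gives $k(h,f,\hat{f'})=k(h,\hat f,f')$, which proves (1). Property (2) is clear. For the others, the Weyl integration formula gives
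\begin{equation}\label{geom}
K^N(f,f')=\sum_{\fc\in\mst}|W(H,\fc)|^{-1}\int_\fc|D(X)|\int_{(T_\fc\bs H)^2}f(x^{-1}X)f'(y^{-1}X)\eta(x^{-1}y)u_{\fc,N}(x,y)\,dx\,dy\,dX,
\end{equation}
where $u_{\fc,N}(x,y):=\int_{T_\fc}\eta(t)u_N(x^{-1}ty)\,dt$.

\subsection{The weights}
Until the end of this subsection, $x,y\in H$, $R:=\sigma(x)+\sigma(y)$, and $T=NT^0+S$ with $S$ in the support of $d\kappa$. We assume $N\geq CR$, where $C$ is a sufficiently large constant. All constants are independent of $x,y,N$ unless stated otherwise.

\begin{lem}\label{key}
For $a\in A_0$, we have $u(x^{-1}ay,T)=1$ if and only if
\begin{equation}\label{ineq}
\la\omega,H_0(a)\ra\leq T_\omega+\la\omega,H_{Q_\omega}(x)-H_{\overline{Q}_\omega}(y)\ra\qquad\text{for all }\omega\in\Xi .
\end{equation}
\end{lem}
\begin{proof}
Put $Y:=H_0(a)$. Fix a closed chamber of $H$ containing $Y$, and let $\mu$ represent $\mu(x^{-1}ay)$ in it. Then $|\mu-Y|\leq R$ by \eqref{lip}. For a suitable constant $C_1$, both conditions fail if $\la\omega,Y\ra>T_\omega+C_1R$ for some $\omega$, so assume this does not happen. If $\la\omega,Y\ra<T_\omega-C_1R$, the inequality indexed by $\omega$ holds in both conditions. It thus suffices to fix $\omega$ with $|\la\omega,Y\ra-T_\omega|\leq C_1R$ and to prove, for $Q=Q_\omega$, that
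\begin{equation}\label{exact}
\la\omega,\mu\ra=\la\omega,Y-H_Q(x)+H_{\overline Q}(y)\ra .
\end{equation}

We first show that $\alpha(Y)\geq\epsilon N$ for every root $\alpha$ of $U_Q$, with a fixed $\epsilon>0$. The assumptions on $(\omega,Y)$ are $W$-invariant, so we may suppose that $\omega=\omega_i$ and $\alpha_j(Y)\geq0$ for $j\neq i$. Since $\alpha_i=2\omega_i-\sum_{j\neq i}c_j\omega_j$ with $c_j\geq0$, we get $\alpha(Y)\geq\alpha_i(Y)\geq\alpha_i(T)-O(R)$, as required.

Write $x=u_1m_1k_1$ and $y=\bar u_2m_2k_2$, with $u_1\in U_Q\cap H$, $\bar u_2\in U_{\overline Q}\cap H$, $m_i\in M:=M_Q\cap H$ and $k_i\in K$. The elements $a^{-1}u_1^{-1}a$ and $a\bar u_2a^{-1}$ are within $q^{O(R)-\epsilon N}$ of the identity. Their conjugates by elements with $\sigma=O(R)$ therefore lie in $K$. It follows that
$$Kx^{-1}ayK=Km_1^{-1}a\bar u_2m_2K=Km_1^{-1}am_2K .$$
The Cartan projection of $m_1^{-1}am_2$ in $M$, taken in the chamber of $M$ determined by our chamber of $H$, is $Y+O(R)$. It is thus positive on the roots of $U_Q\cap H$, and so equals $\mu$. Its scalar product with $\omega$ is $\la\omega,H_M(m_1^{-1}am_2)\ra$, which gives \eqref{exact}.
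\end{proof}

Fix $\fc\in\mst$. For $P\in\msp(\fa_\fc)$, let $T_P\in\fa_\fc$ be defined by $\la\omega,T_P\ra=T_\omega$ for the generators $\omega$ of $P$. The orthogonal set $(T_P+H_P(x)-H_{\overline P}(y))_P$ is positive. Let $\Pi(T)\subseteq\fa_\fc$ be its convex hull.

We need coordinates on $T_\fc$, which come from Bruhat--Tits theory \cite{Tits}. The subgroup $T_\fc^+$ generated by the unipotent elements is transitive on chambers and has an affine Tits system, with Iwahori subgroup $I$ and Weyl group $W_{\rm aff}$. Thus
\begin{equation}\label{bruhat}
T_\fc=\coprod_{w\in W_{\rm aff}}In_wB_\fc .
\end{equation}
On the piece indexed by $w$, the function $d$ equals the length $l(w)$. That piece consists of $q_w$ cosets of $B_\fc$, where $q_w$ is the product of the parameters of the walls separating $C_0$ from $wC_0$. We may take $n_w=n_j\lambda(\varpi)\in T_\fc^+$, with $n_j$ in a finite set and $\lambda$ in a lattice $\Lambda$ of finite index in the coroot lattice of $A_1$ in $T_\fc^0$. If $\Lambda$ is small enough, then for each $j$ the functions $l(w)$ and $\log q_w$ are affine in $\lambda$ on each of finitely many rational polyhedra partitioning $\Lambda\otimes\BR$. On the recession cones, their linear parts have the form $\sum_\alpha c_\alpha|\alpha(\lambda)|$, the sum being over the roots of $A_1$ in $T_\fc^0$, with $c_\alpha>0$. In particular they are positive away from $0$.

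\begin{lem}\label{section}
For $t\in T_\fc$ we have $u(x^{-1}ty,T)\leq1_{\Pi(T)}(H_\fc(t))$. There is $\epsilon>0$ such that equality holds whenever $d(t)\leq\epsilon N$.
\end{lem}
\begin{proof}
By \eqref{bruhat}, $t=b_1ab_2$ with $b_1,b_2$ in a fixed compact subset of $T_\fc$ and $a\in A_1$, and $H_0(a)=H_\fc(t)+O(1+d(t))$. Apply Lemma \ref{key} to $b_1^{-1}x$, $a$ and $b_2y$. The inequalities \eqref{ineq} with $\omega\in\fa_\fc$ say exactly that $H_\fc(t)\in\Pi(T)$. This gives the first assertion.

Let $\omega\notin\fa_\fc$, and let $W'\subseteq W$ be the pointwise stabiliser of $\fa_\fc$. Each $T_P$ is the average of a $W'$-orbit in $WT$. All points $T'$ of this orbit satisfy $\la\omega,T'\ra\leq T_\omega$. Some reflection in $W'$ moves $\omega$, and it changes $\la\omega,T'\ra$ by at least a fixed positive multiple of $N$. Hence $\la\omega,T_P\ra\leq T_\omega-\epsilon'N$ for a fixed $\epsilon'>0$. If $H_\fc(t)\in\Pi(T)$, it follows that $\la\omega,H_0(a)\ra\leq T_\omega-\epsilon'N+O(R+d(t))$. So the inequality indexed by $\omega$ holds when $d(t)\leq\epsilon N$.
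\end{proof}

Put $g_N(Y):=\int1_{\Pi(NT^0+S)}(Y)\,d\kappa(S)$, a continuous compactly supported function on $\fa_\fc$. For all $N,x,y$ define
$$v_{\fc,N}(x,y):=v\big((NT^0_P+H_P(x)-H_{\overline P}(y))_P\big).$$
This is a polynomial in $N$. By \eqref{sign}, its value at $0$ is $(-1)^{\dim A_\fc}v_\fc(x,y)$.

\begin{lem}\label{poisson}
For $Y_0\in\fa_\fc$, the integral $\int_{A_\fc}\eta(a)g_N(Y_0+H_\fc(a))\,da$ equals $v_{\fc,N}(x,y)$ if $\eta|_{A_\fc}=1$, and $0$ otherwise.
\end{lem}
\begin{proof}
The shift $S$ moves the vertex $Y_P$ of $\Pi(NT^0)$ by $\sum_\omega S_\omega\beta_\omega$. The generators $\omega$ of $P$ have distinct types, so \eqref{brion} gives
$$\hat g_N(\lambda):=\int_{\fa_\fc}g_N(Y)e^{\lambda(Y)}dY=\sum_Pe^{\lambda(Y_P)}\theta_P(\lambda)^{-1}\prod_\omega\hat\kappa(\lambda(\beta_\omega)).$$
By \eqref{kappa}, $\hat g_N(0)=v_{\fc,N}(x,y)$. Let $\xi\in i\fa_\fc^*$ be nonzero with $e^{\xi\circ H_\fc}=\eta$ on $A_\fc$. For each $P$, some $\xi(\beta_\omega)$ lies in $E\smallsetminus\{0\}$. As $\lambda\to\xi$ along a generic line, $\theta_P$ vanishes to order at most $r$, so every term tends to $0$. Thus $\hat g_N(\xi)=0$.

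By Poisson summation, our integral is the sum of $e^{-\xi(Y_0)}\hat g_N(\xi)$ over all $\xi$ with $e^{\xi\circ H_\fc}=\eta$ on $A_\fc$. The formula applies because the periodised function is continuous and has at most one nonzero Fourier coefficient.
\end{proof}

\begin{prop}\label{ct}
For fixed $x,y$, the sequence $u_{\fc,N}(x,y)$ is an exponential polynomial. Its constant term is $\varepsilon_\fc v_\fc(x,y)$ if $\fc\in\mst_\eta$, and $0$ otherwise. If $T_\fc/A_\fc$ is compact and $N\geq CR$, then $u_{\fc,N}(x,y)$ equals $v_{\fc,N}(x,y)$ if $\fc\in\mst_\eta$, and $0$ otherwise.
\end{prop}
\begin{proof}
The last assertion follows from Lemmas \ref{section} and \ref{poisson}, since $d=0$ in that case. In general, consider
$$U(N,\zeta):=\int_{T_\fc}\eta(t)\zeta^{d(t)}u_N(x^{-1}ty)\,dt .$$
The integrand is bi-invariant under an open subgroup independent of $N$. By \eqref{bruhat} and Lemma \ref{key}, for large $N$ the function $U(N,\zeta)$ is a finite linear combination of sums
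$$\sum_{(\lambda',\lambda)}\eta(\lambda'(\varpi))\,q_w\,\zeta^{l(w)},\qquad(\lambda',\lambda)\in X_*(A_\fc)\oplus\Lambda,\quad n_w=n_j\lambda(\varpi).$$
Each sum is over the slice at height $N$ of a polyhedron as in Section \ref{sexp}, on which $l(w)$ and $\log q_w$ are affine. Hence $\sum_NU(N,\zeta)\mathsf x^N$ is rational in $(\zeta,\mathsf x)$. Its denominator is a product of factors $1-c\,\zeta^l\mathsf x^n$, where $n\geq1$ and either $l=0$ and $|c|=1$, or $l>0$ and $|c|>1$.

No factor of the second kind vanishes at $\mathsf x=1$ if $\zeta=1$ or if $\zeta$ is small. By the residue formula for $\CT$, a single rational function of $\zeta$ therefore gives $\CT U(\cdot,\zeta)$ both at $\zeta=1$ and for small $\zeta\neq0$.

The number of chambers at distance $k$ from $C_0$ grows at most exponentially in $k$. So for small $\zeta$, Lemma \ref{section} gives
$$U(N,\zeta)-\int_{T_\fc}\eta(t)\zeta^{d(t)}g_N(H_\fc(t))\,dt\longrightarrow0\qquad(N\to\infty).$$
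By Lemma \ref{poisson}, the last integral vanishes unless $\eta|_{A_\fc}=1$, in which case it is $v_{\fc,N}(x,y)\int_{T_\fc/A_\fc}\eta(t)\zeta^{d(t)}dt$. The function $d$ is right $B_\fc$-invariant, $T_\fc=T_\fc^+B_\fc$, and $\eta$ is trivial on $T_\fc^+$. Hence we obtain $0$ if $\fc\notin\mst_\eta$. If $\fc\in\mst_\eta$, we obtain
$$\CT U(\cdot,\zeta)=(-1)^{\dim A_\fc}v_\fc(x,y)\vol(B_\fc/A_\fc)P_\fc(\zeta).$$
It remains to put $\zeta=1$ and recall that $\vol(B_\fc/A_\fc)P_\fc(1)=(-1)^{\dim A_1/A_\fc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noninv}, (3) and (4)]
Under the hypothesis of (3), the variables $X$, $x$ and $y$ in \eqref{geom} stay in compact subsets of $\fc_\reg$ and $T_\fc\bs H$. The function $\eta(x^{-1}y)u_{\fc,N}(x,y)$ is right $K_0\times K_0$-invariant. So \eqref{geom} is a fixed finite linear combination of values of the $u_{\fc,N}$, and Proposition \ref{ct} gives (3).

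Suppose the pair is convergent. Define $J^N(f,f')$ by \eqref{geom}, with $\mst_\eta$ in place of $\mst$ and $v_{\fc,N}$ in place of $u_{\fc,N}$. This is a polynomial in $N$ with absolutely convergent coefficients, and its value at $0$ is $J(\eta,f,f')$. By (c) of Section \ref{scartan}, on the support of the integrands we may choose $x,y$ with $R=O(\ell(X))$. Since $T_\fc/A_\fc$ is compact, both $u_{\fc,N}(x,y)$ and $v_{\fc,N}(x,y)$ are $O((N+R)^r)$. By Proposition \ref{ct}, the two integrands agree if $N\geq CR$. Therefore, for some constant $C'$,
$$|K^N(f,f')-J^N(f,f')|\leq C'\sum_\fc\int_{\ell(X)\geq N/C'}\ell(X)^rI(X,|f|)I(X,|f'|)\,dX .$$
This tends to $0$, because $\tau_0<0$. So $J^N$ is the polynomial part of $K^N$, and (4) follows.
\end{proof}

For convergent pairs, the proof also yields an identity of polynomials in $N$:
\begin{equation}\label{poly}
J^N(f,\hat{f'})=J^N(\hat f,f').
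\end{equation}

\section{\textbf{Howe's finiteness for weighted orbital integrals}}\label{s6}

In this section $\eta$ need not be unitary.

\begin{prop}\label{howe}
Let $\fc\in\mst_\eta$, let $\Omega\subseteq\fc_\reg$ be bounded in $\fc$, and let $L\subseteq\fs$ be a lattice. The linear forms $J(\eta,X,\cdot)$, $X\in\Omega$, span a finite-dimensional subspace of $\Cc(\fs/L)^*$.
\end{prop}
\begin{proof}
The group $K$ is the group of integral points of a smooth model of $H$ containing a split model of $A_0$ \cite[\S\S3.4--3.5]{Tits}. Shrinking $L$, we may take it stable under this model. It is then $K$-stable and graded by the weights of $A_0$. We argue by induction on $\dim G$.

\emph{Step 1: reduction to equivariant forms.} For $h\in H$, Arthur's product formula \cite[Lemma 6.3]{Ar81} gives
$$v_\fc(xh)=v_\fc(x)+\sum_Qv_\fc^Q(x)\phi_{Q,h}(x).$$
Here $Q$ runs over the nonzero faces contained in $\fa_\fc$, and $\phi_{Q,h}$ is a locally constant function on $(Q\cap H)\bs H$. For $x=muk$ we have $v_\fc^Q(x)=v_\fc^Q(m)$. Up to a constant, this is the weight attached to $\fc$ in the smaller pair $M_Q/A_Q$, where $A_Q\subseteq A_\fc$ is the torus corresponding to $\fa_Q$.

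For $X'=m^{-1}X$, the map $u\mapsto u^{-1}X'-X'$ is a bijection $U_Q\cap H\to\fu_Q\cap\fs$. Its Jacobian is the constant $j(X')=|\det(\ad X':\fu_Q\cap\fh\to\fu_Q\cap\fs)|$. We have $j(m^{-1}X)=j(X)\chi_Q(m)^{-1}$ for a positive character $\chi_Q$ of $M_Q\cap H$, which is trivial on $T_\fc$. The Iwasawa decomposition now gives
$$|D(X)|^{1/2}\int_{T_\fc\bs H}f(x^{-1}X)\eta(x)v_\fc^Q(x)\phi_{Q,h}(x)\,dx=c_Q(X)\,J^{M_Q}(\eta\chi_Q,X,f_{Q,h}).$$
Here $c_Q(X)$ depends on neither $f$ nor $h$, and
$$f_{Q,h}(Y):=\int_K\int_{\fu_Q\cap\fs}f(k^{-1}(Y+U))\eta(k)\phi_{Q,h}(k)\,dU\,dk,\qquad Y\in\fm_Q\cap\fs .$$
If $f$ is $L$-invariant, then $f_{Q,h}$ is $(L\cap\fm_Q)$-invariant.

Consider finite sums $\Phi=\sum_{X\in\Omega}z_XJ(\eta,X,\cdot)$. By induction, for $(z_X)$ in a subspace of finite codimension, each form $\sum z_Xc_Q(X)J^{M_Q}(\eta\chi_Q,X,\cdot)$ vanishes on all $(L\cap\fm_Q)$-invariant functions. For such $\Phi$,
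\begin{equation}\label{equiv}
\Phi(f(h^{-1}\cdot))=\eta(h)^{-1}\Phi(f)\qquad(h\in H,\ f\in\Cc(\fs/L)).
\end{equation}

\emph{Step 2: Howe's argument.} Let $\|\cdot\|$ be the norm on $\fs$ with unit ball $L$. It suffices to find $R_0$, independent of $\Phi$, such that for $\|Y\|>R_0$ the number $\Phi(1_{Y+L})$ is a linear combination of the $\Phi(1_{Y'+L})$ with $\|Y'\|<\|Y\|$.

Let $e\in\fs$ be nilpotent of norm $1$. The cocharacter of its triple defines a filtration $\fs_{\geq j}$, with $e\in\fs_{\geq2}$ and $\fs_{\geq1}\subseteq[\fh,e]$. By the Iwasawa decomposition, the same filtration is defined by a cocharacter $\lambda$ of a $K$-conjugate of $A_0$, and $L$ is graded by $\lambda$. Put $a:=\lambda(\varpi)$. Then $\|ae\|<1$, and $a^{-1}L\subseteq L+[\mathcal B,e]$ for some bounded set $\mathcal B\subseteq\fh$. Choose a neighbourhood $U_e$ of $e$ in the unit sphere such that $\|ae'\|<1$ and $[\mathcal B,e'-e]\subseteq L$ for all $e'\in U_e$. Finitely many $U_e$ cover the nilpotent elements of norm $1$.

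We may assume that $Y+L$ meets $H\Omega$, since otherwise $\Phi(1_{Y+L})=0$. The invariant polynomials are bounded on $H\Omega$. So if $\|Y\|$ is large, then $Y=te'$ with $t\in F^\times$ and $e'$ in one of these $U_e$. For $Z\in\mathcal B$, the element $\gamma:=\exp(t^{-1}Z)$ then lies in $K_0$, and $\gamma Y\in Y+[Z,e]+L$. By \eqref{equiv}, $\Phi$ takes the same value on all $L$-cosets in $Y+L+a^{-1}L$. By \eqref{equiv} again, $\Phi(1_{Y+L})$ is a multiple of $\Phi(1_{aY+aL+L})$. For large $\|Y\|$, the set $aY+aL+L$ is a finite union of $L$-cosets of norm less than $\|Y\|$.
\end{proof}

\section{\textbf{Representability of the Fourier transform of weighted orbital integrals}}\label{s7}

\begin{prop}\label{repr}
Let $\fc\in\mst_\eta$ and $X\in\fc_\reg$.
\begin{enumerate}
\item There is a locally constant function $\hat j(\eta,X,\cdot)$ on $\fs_\rs$ such that, for $f\in\Cc(\fs_\rs)$,
$$J(\eta,X,\hat f)=\int_\fs f(Y)\hat j(\eta,X,Y)|D(Y)|^{-1/2}dY .$$
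\item If the pair is convergent, this integral converges absolutely and the identity holds for all $f\in\Cc(\fs)$. The distribution $f\mapsto I(\eta,X,\hat f)$ is then also represented by a locally integrable function, locally constant on $\fs_\rs$.
\item Let $\fc'\in\mst$ and $Y\in\fc'_\reg$. If $\fc'\notin\mst_\eta$, then $\hat j(\eta,X,Y)=0$. Otherwise
$$\varepsilon_\fc\,\hat j(\eta,X,Y)=\varepsilon_{\fc'}\,\hat j(\eta^{-1},Y,X).$$
\end{enumerate}
\end{prop}

We begin with a stationary phase lemma, which goes back to Harish-Chandra (compare \cite[\S10]{Li}). Give $K_0$ total mass $1$.

\begin{lem}\label{phase}
Let $U\subseteq\fs_\rs$ and $\Omega\subseteq\fs$ be compact. There is a lattice $L\subseteq\fs$ such that $\int_{K_0}\Psi(\la k^{-1}X',Z\ra)dk=0$ for all $X'\in U$ and $Z\in H\Omega\smallsetminus L$.
\end{lem}
\begin{proof}
No nonzero nilpotent element of $\fs$ commutes with an element of $\fs_\rs$. The directions of large elements of $H\Omega$ approach the nilpotent cone. By compactness, there is $c>0$ with $\|[X'',Z]\|\geq c\|Z\|$ for $X''\in K_0U$ and large $Z\in H\Omega$. For small $V\in\fh$,
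$$\la\exp(V)X'',Z\ra=\la X'',Z\ra+\la V,[X'',Z]\ra+O(\|V\|^2\|Z\|).$$
Let $V$ run over a ball of radius about $\epsilon\|Z\|^{-1/2}$, with $\epsilon$ small and fixed. For large $Z$, the error lies in $\ker\Psi$, while the linear term gives a nontrivial character of the ball. So the integral over each coset of the corresponding subgroup of $K_0$ is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{repr}]
Fix a compact open set $\Omega\subseteq\fs$ and a compact neighbourhood $U$ of $X$ in $\fc_\reg$, and take $L$ from Lemma \ref{phase}. Shrink $U$ so that $\Psi(\la k^{-1}(X'-X),Z\ra)=1$ for $X'\in U$, $k\in K_0$ and $Z\in L$. Put
$$g_X(Z):=1_L(Z)\int_{K_0}\Psi(\la k^{-1}X,Z\ra)\,dk .$$
Let $\phi\in\Cc(\fc_\reg)$ be supported in $U$, with integral $1$. Let $f_\phi\in\Cc(\fs_\rs)$ be the density of the push-forward of $\phi(X')\,dk\,dX'$ under the submersion $(k,X')\mapsto k^{-1}X'$. Then $\hat f_\phi=g_X$ on $H\Omega$. For $f$ supported in $\Omega$, Theorem \ref{noninv} and \eqref{theta} give
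$$\CJ(\eta,g_X,f)=\CJ(\eta,\hat f_\phi,f)=J(\eta,f_\phi,\hat f)=\int_\fc\phi(X')\Theta(\eta,X',\hat f)\,dX' .$$
Concentrating $\phi$ at $X$, we obtain
$$J(\eta,X,\hat f)=\varepsilon_\fc|D(X)|^{1/2}\CJ(\eta,g_X,f).$$
If $f\in\Cc(\fs_\rs)$, or if the pair is convergent, we may replace $\CJ$ by $J$. Then \eqref{theta} proves (1) and the first part of (2), with
\begin{equation}\label{kernel}
\hat j(\eta,X,Y)=\varepsilon_\fc|D(X)|^{1/2}|D(Y)|^{1/2}\Theta(\eta^{-1},Y,g_X),\qquad Y\in\Omega\cap\fs_\rs .
\end{equation}
These functions agree for different $\Omega$, since they represent the same distribution.

For ordinary orbital integrals, repeat the argument with the coefficient of $N^{\dim A_\fc}$ in \eqref{poly} in place of the constant term. Only $\fc$ contributes to $J^N(f_\phi,\hat f)$, and this coefficient of $v_{\fc,N}(x,y)$ is the positive constant $v((T^0_P)_P)$. So one side is a nonzero multiple of $\int\phi(X')|D(X')|^{-1/2}I(\eta,X',\hat f)dX'$. The other side is the same coefficient of $J^N(g_X,f)$. As in \eqref{theta}, it is the absolutely convergent integral of $f$ against a locally constant function on $\fs_\rs$. This completes (2).

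For (3), take $\Omega\ni Y$. The vanishing is clear from \eqref{kernel}. If $\fc'\in\mst_\eta$, apply (1) to $(\eta^{-1},Y)$ and $f_\phi$:
$$\Theta(\eta^{-1},Y,g_X)=\Theta(\eta^{-1},Y,\hat f_\phi)=\varepsilon_{\fc'}|D(Y)|^{-1/2}\int_\fc\phi(X')\hat j(\eta^{-1},Y,X')|D(X')|^{-1/2}dX' .$$
Here we used that $\hat j(\eta^{-1},Y,\cdot)$ is $K_0$-invariant. Concentrate $\phi$ at $X$ and compare with \eqref{kernel}.
\end{proof}

\section{\textbf{The invariant trace formula}}\label{s8}

Let $\fc\in\mst_\eta$ and $X\in\fc_\reg$. For $\fc'\in\mst_\eta$ and $Y\in\Omega\cap\fc'_\reg$, formula \eqref{kernel} reads
\begin{equation}\label{kernel2}
\hat j(\eta,X,Y)=\varepsilon_\fc\varepsilon_{\fc'}|D(X)|^{1/2}J(\eta^{-1},Y,g_X).
\end{equation}
By \eqref{cov}, we get $\hat j(\eta,X,n^{-1}Y)=\eta(n)\hat j(\eta,X,Y)$ for $n\in\mathrm{Norm}_H(\fc')$. So there is a unique function $\hat i(\eta,X,\cdot)$ on $\fs_\rs$ such that
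$$\hat i(\eta,X,y^{-1}Y)=\eta(y)\hat j(\eta,X,Y)\qquad(\fc'\in\mst,\ Y\in\fc'_\reg,\ y\in H).$$
For the Guo--Jacquet pairs, this is the kernel of the invariant distribution that Li constructs by induction, as \cite[Proposition 8.1 and Lemma 8.2]{Li} show. We put
$$\hat I_z(\eta,X,f):=\int_\fs f(Y)\,\hat i(\eta,X,Y)\,|D(Y)|^{z-1/2}dY .$$

\begin{thm}[Invariant trace formula]\label{inv}
Let $\operatorname{Re}z>\tau_0$ and $f,f'\in\Cc(\fs)$. The integrals defining $\hat I_z(\eta,X,f)$ and $I_z(\eta,f,f')$ converge absolutely, and $I_z(\eta,f,f')=I_z(\eta^{-1},f',f)$.
\end{thm}
\begin{proof}
Put $\tau:=\operatorname{Re}z$. By \eqref{kernel2} and \eqref{JL2}, the function $\hat j(\eta,X,\cdot)$ is square-integrable for $|D|^\tau dY$ on bounded subsets of each $\fc'$. The Weyl integration formula, Theorem \ref{L2} and the Cauchy--Schwarz inequality give the convergence of $\hat I_z$. They also show that \eqref{defI} is the iterated integral
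\begin{equation}\label{double}
\sum_{\fc,\fc'\in\mst_\eta}\frac1{|W(H,\fc)||W(H,\fc')|}\int_\fc\int_{\fc'}\varepsilon_\fc\,\hat j(\eta,X,Y)\,I(\eta,Y,f)\,I(\eta^{-1},X,f')\,|D(X)|^z|D(Y)|^z\,dY\,dX .
\end{equation}

Choose a lattice $\Omega\subseteq\fs$ containing the supports of all the functions $I(\cdot,|f|)$ and $I(\cdot,|f'|)$ on the elements of $\mst$. The Fourier transform of a function supported in $\Omega$ is invariant under the dual lattice $L$. By Proposition \ref{howe}, there are finitely many $X_i\in\Omega\cap\fc_\reg$ and $f_i\in\Cc(\fs/L)$ such that
$$J(\eta,X,\cdot)=\sum_iJ(\eta,X,f_i)J(\eta,X_i,\cdot)\quad\text{on }\Cc(\fs/L),\qquad X\in\Omega\cap\fc_\reg .$$
Hence
$$\hat j(\eta,X,Y)=\sum_iJ(\eta,X,f_i)\,\hat j(\eta,X_i,Y)\qquad(X\in\Omega\cap\fc_\reg,\ Y\in\Omega\cap\fc'_\reg).$$
By \eqref{JL2} and \eqref{kernel2}, both factors of each term are square-integrable for $|D|^\tau$. So \eqref{double} converges absolutely as a double integral. We may therefore exchange $X$ and $Y$, and Proposition \ref{repr}(3) turns \eqref{double} into $I_z(\eta^{-1},f',f)$.
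\end{proof}

\section{\textbf{A pair with a nonzero singular term}}\label{s9}

Let $E/F$ be a quadratic extension and $V$ a split Hermitian plane over $E$. Take $G=U(V\oplus E)$, $H=U(V)\times U(1)$ and $\eta=1$. Then $\fs\simeq V$, and $\fs_\rs$ is the set where the quadratic form $Q(X):=(X,X)$ is nonzero. All the $T_\fc$ are compact tori, so the weights and signs in \eqref{defJ} equal $1$. As $Q$ is split of dimension $4$, we identify $(\fs,Q)$ with $(M_2(F),\det)$. We take for $\la\cdot,\cdot\ra$ the polar form of $\det$, and $\Psi$ of conductor $\CO$. The lattice $L:=M_2(\CO)$ is then self-dual.

\begin{prop}\label{counter}
Let $f=1_{GL_2(\CO)}$ and $f'=1_L$. The integrals over $\fc$ in $J(f,\hat{f'})$ and $J(\hat f,f')$ converge absolutely, and $J(\hat f,f')<0<J(f,\hat{f'})$. In particular $\CJ(\hat f,f')\neq J(\hat f,f')$.
\end{prop}
\begin{proof}
For $g\in\Cc(\fs)$, let $\varphi_g(t)\,dt$ be the push-forward of $g(X)\,dX$ by $Q$. By Witt's theorem, $H$ is transitive on each fibre $Q=t\neq0$. So $\int_Hg(h^{-1}X)dh=c(t)\varphi_g(t)$ with $t=Q(X)$ and $c(t)>0$. Every $\lambda\in F^\times$ is the multiplier of a unitary similitude of $V$. This similitude normalises $H$, preserves its Haar measure, and multiplies the measure on $\fs$ by $|\lambda|^2$. Hence $c(t)=c|t|^{-1}$, and
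$$J(g,g')=c\int_F\varphi_g(t)\varphi_{g'}(t)|t|^{-1}dt .$$
For $t$ of valuation $n\geq0$, one has
$$\varphi_{1_L}(t)=(1-q^{-2})(1+q^{-1}+\dots+q^{-n}),$$
and $\varphi_{1_L}$ vanishes outside $\CO$. Since $\hat{f'}=f'$, it follows that $0<J(f,\hat{f'})<\infty$.

The function $\hat f$ is supported in $\varpi^{-1}L$ and equals $q^{-3}(q-1)(q^2-1)$ on $L$. If $X\in\varpi^{-1}L\smallsetminus L$ and $\det X\in\CO$, then $\varpi X$ has rank $1$ modulo $\varpi$. In that case
$$\hat f(X)=q^{-4}\big(q(q-1)^2-q^2(q-1)\big)=-q^{-3}(q-1).$$
For $t\in\CO$, the fibre density of $\varpi^{-1}L\smallsetminus L$ is $q^2\varphi_{1_L}(\varpi^2t)-\varphi_{1_L}(t)=(1-q^{-2})q(q+1)$. Adding the two contributions, we find
$$\varphi_{\hat f}(t)=-q^{-1}(1-q^{-2})^2|t|\qquad(t\in\CO\smallsetminus\{0\}).$$
As $\varphi_{1_L}$ is bounded and positive on $\CO$, the integral $J(\hat f,f')$ converges absolutely and is negative. Finally $f$ is supported in $\fs_\rs$, so $\CJ(\hat f,f')=J(f,\hat{f'})$ by Theorem \ref{noninv}.
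\end{proof}

\end{document}
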